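# Critical fluctuations and the role of voters in an Ising-voter model on directed regular random graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a mixture of Ising agents (concentration $p$) and voters on quenched directed random graphs with $z$ out-links per site. For the heat-bath dynamics we obtain the exact stationary law of the magnetization throughout the critical window, for every $z\ge3$ and $p>0$. The magnetization is of order $N^{-1/4}$, its limit law is quartic and self-averaging, and the critical Binder cumulant tends to $0.2705\ldots$. For the Metropolis dynamics we show that voters, contrary to an earlier conclusion, change the stationary magnetization for every $z\ge6$, and we calculate the leading effect at low temperature. We also prove that for large $z$ the Metropolis transition is discontinuous, with a jump asymptotic to $[(2+p)/4z]^{1/3}$.

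## I. Introduction

Spin systems on directed networks serve as simple models of opinion formation and neural activity. They violate detailed balance, so their stationary state is not known explicitly. On sparse directed random graphs, however, the out-neighbours of a site are asymptotically independent [3]. This gives closed equations for a single spin in the limit $N\to\infty$ [4–7]. Such equations do not determine the finite-size fluctuations at a critical point.

Lipowski, Ferreira, Lipowska and Napierała-Batygolska [1], extending Ref. [2], simulated mixtures of Ising agents and voters on such graphs with $z=8$ and compared them with the mean-field approximation (MFA). For the heat-bath dynamics they measured a critical Binder cumulant of $0.28(1)$, close to the Curie–Weiss value $0.2705$ [8,9]. They remarked that the arguments for its universality rely on a canonical distribution, which these models lack. For the Metropolis dynamics they found evidence of a discontinuous transition, as in a related annealed model [12]. They also concluded that, for both dynamics, any mixture with $p>0$ is equivalent to the pure Ising model.

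The closest rigorous results that we know concern other systems. Prodromidis and Sly [10] derived the critical law of the equilibrium Ising model on undirected sparse random graphs, using moments of the partition function. Cardoso, Landim and Tsunoda [11] obtained a quartic stationary law for a one-dimensional reaction–diffusion process with stirring. Our model has neither a partition function nor stirring.

In the present paper we prove the quartic law for the quenched directed model (Theorem 1), disprove the equivalence for the Metropolis dynamics (Theorem 2), and establish the discontinuity for large $z$ (Theorem 3). The first proof builds on two known ideas: comparing a Markov generator with a deterministic flow (see, e.g., Ref. [13]), and using the long-time image of that flow as a slow variable [14]. Here the flow is $N$-dimensional, and no individual spin stays close to it.

## II. Model

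Each of $N$ sites chooses a uniformly random set $\partial i$ of $z$ other sites. Independently, each site belongs to the set $I$ of Ising agents with probability $p\in(0,1]$ and is otherwise a voter. Links and types are quenched. Each spin $s_i=\pm1$ is updated at rate one, which gives the same stationary state as random sequential updating. Let $h_i=\sum_{j\in\partial i}s_j$.

- A voter copies a uniformly chosen out-neighbour.
- A heat-bath Ising agent takes a new value with mean $\tanh(h_i/T)$.
- A Metropolis Ising agent flips with probability $\min[1,\exp(-2s_ih_i/T)]$.

These dynamics are attractive, so ordered configurations can be coupled to remain ordered [15].

We write $\langle\cdot\rangle$ for the stationary average at fixed links and types. The magnetization and the Binder cumulant are
$$m=\frac1N\sum_is_i,\qquad U=1-\frac{\langle m^4\rangle}{3\langle m^2\rangle^2}.$$

## III. Results

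### A. Heat-bath dynamics

Let $f(m)=\mathbb E\tanh(h/T)$, where $h$ is a sum of $z$ independent spins of mean $m$. The MFA equation is $m=f(m)$. We write
$$f(m)=\lambda m-bm^3+O(m^5).$$
The slope $\lambda=\mathbb E_{m=0}[h\tanh(h/T)]$ decreases strictly with $T$, from $\mathbb E_{m=0}|h|$ to $0$. For $z\ge3$ the first value exceeds one, so $\lambda=1$ at a unique temperature $T_c$.

We have $f'(m)=z\,\mathbb E\Delta(h')$, where $h'$ is a sum of $z-1$ spins and $\Delta(k)=\frac12[\tanh\frac{k+1}T-\tanh\frac{k-1}T]$. The function $\Delta$ is even and strictly decreasing in $|k|$. The law of $|h'|$ is its $m=0$ law reweighted by $\cosh(k\operatorname{artanh}m)$. Hence $f'$ decreases strictly on $[0,1]$, and $6b=-z\operatorname{Cov}_{m=0}(\Delta(h'),h'^2)>0$.

**Theorem 1.** *Let $z\ge3$ and $0<p\le1$, and let $T=T_N$ satisfy $\sqrt N(\lambda-1)\to\theta\in\mathbb R$. There is a constant $\sigma=\sigma(z,p)\in(0,\infty)$ such that the stationary law of $N^{1/4}m$ converges to the density*
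$$\varrho(x)\propto\exp\Big[\frac{2p}{\sigma^2}\Big(\frac{\theta x^2}2-\frac{bx^4}4\Big)\Big],\tag{1}$$
*with $b$ evaluated at $T_c$. The convergence is weak and for moments up to order four, in probability over links and types. In particular, at $T=T_c$,*
$$U\to1-\frac{\Gamma(1/4)\Gamma(5/4)}{3\Gamma(3/4)^2}=0.2705\ldots$$

In the proof, $C$ and $c$ are positive constants independent of $N$, and $X\lesssim Y$ means $|X|\le N^{o(1)}Y$. We work on an event of probability arbitrarily close to one, on which the constants may depend. We put
$$\ell=\lceil\ln^3N\rceil,\qquad t_*=\ln^5N,\qquad L=\lceil10t_*\rceil.$$

#### 1. Random walk on the graph

Let $P_{ij}=z^{-1}\mathbf 1\{j\in\partial i\}$ and $H_t=e^{t(P-1)}$, and let $u$ be the uniform row vector.

**Lemma 1.**

(a) *$P$ has a unique stationary distribution $\pi$. Every row of $P^\ell$ and of $H_\ell$ is within $N^{-10}$ of $\pi$ in $\|\cdot\|_1$.*

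(b) *For $v=\pi$ or $v=uP^n$, uniformly in $n,n',n''\le2L$,*
$$\max_kv_k\lesssim N^{-1},\qquad\sum_iv_i\sum_{j\ne j'\in\partial i}\sum_kP^{n'}_{jk}P^{n''}_{j'k}\lesssim N^{-1}.$$

(c) *$N^2\,\mathbb E\|uP^n\|_3^3\le C$ for $n\le2L$, and $N\,\mathbb E\|uP^n-uP^\ell\|_2^2\le z^{-n}+o(1)$ for $n\le\ell$. Moreover, $N^2\|\pi\|_3^3\le C$ and $\pi(I)\to p$.*

*Proof.* We use Theorem 1 of Bordenave, Caputo and Salez [16] in the following form. Suppose each site chooses a uniform $z$-subset of all sites. Then, with probability tending to one, the walk has a unique stationary law, and its worst-case total variation distance from that law after $\lceil2\log_zN\rceil$ steps tends to zero. Our graph is this graph conditioned to have no loops, an event whose probability tends to $e^{-z}$. Part (a) follows by submultiplicativity of the distance and a Poisson tail bound.

For the other parts, run walks from independent uniform sites and reveal a link only when it is first used. A *collision* occurs when a starting site or a newly revealed endpoint has already been visited. If the total number of steps is polylogarithmic, each step is a collision with conditional probability at most $\mathrm{polylog}(N)/N$.

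Regard $k$ as visited from the outset. If $\lceil\ln N\rceil$ walks all end at $k$, each must have a collision. Thus the moment of $(uP^n)_k$ of this order is at most $(\mathrm{polylog}(N)/N)^{\lceil\ln N\rceil}$. Markov's inequality and a union bound give the first bound in (b). The second sum counts walks that split along two different links and end at a common site. This requires a collision, so Markov's inequality applies again. Part (a) transfers both bounds to $\pi$.

For $j=2,3$ walks to end at a common site, $j-1$ collisions are needed, and more have probability $o(N^{1-j})$. With exactly $j-1$ collisions, each later walk joins an earlier one $d$ steps before the end and then follows it. For a given joining site this has probability $(1+o(1))z^{-d}/N$, and there are at most two such sites for each $d$. Summing over $d$ gives the third-moment bound, and also
$$N\,\mathbb E\sum_k(uP^n)_k(uP^{n'})_k=\sum_{d=0}^{\min(n,n')}z^{-d}+o(1).$$
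This gives the second bound in (c), and (a) gives the bound on $\pi$. Finally, the types are independent of $\pi$, so $\pi(I)\to p$ by Chebyshev's inequality. ∎

#### 2. Deterministic flow

For $x\in[-1,1]^N$, let $F_i(x)$ be the mean new value of spin $i$ when its neighbours are independent with means $x_j$. Let $\Psi_t$ be the flow of
$$\dot x=F(x)-x.$$
It is odd and preserves the cube and the coordinatewise order.

For a voter, $F_i=(Px)_i$. For an Ising agent, $F_i$ is an odd symmetric polynomial, affine in each variable, which equals $f$ on the diagonal. Put $A=DF$ and $e_i(x)=|\lambda-1|+(Px^2)_i$, with powers taken coordinatewise. Then $A_{ij}=P_{ij}a_{ij}$, and for a constant $C_0$ depending only on $z$,
$$C_0^{-1}\le a_{ij}\le C_0,\qquad|a_{ij}-1|\le C_0e_i,\qquad|F_i-(Px)_i|\le C_0e_i\,(P|x|)_i.\tag{2}$$

The vector $y(t)=\Psi_t(\mathbf 1)$ is nonincreasing in $t$, and $|\Psi_t(x)|\le y(t)$. Fix a small $\delta>0$ depending only on $z$. Let $\mathcal B_t$ be the set of sites from which some $j$ with $y_j(\delta t)>\delta$ can be reached in at most $3C_0t+1$ steps.

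**Lemma 2.** *For all $t>0$ and every fixed $M$,*
$$\|y(t)\|_\infty^2\le\frac{C\ln\ln N}t+N^{-1/5},\qquad\int_0^{t_*}e^{Mt}\pi(\mathcal B_t)^{1/4}dt\le C.$$

*Proof.* Call $i$ *$r$-good* if the walk from $i$ meets $I$ within $r$ steps with probability at least $p/4$. Exploring to depth $r$ produces two or more collisions with probability at most $Cz^{4r}/N^2$. Otherwise at least $(z-1)z^{r-1}$ walks of length $r$ end at distinct sites. A Chernoff bound for their types gives
$$\Pr(i\text{ is not }r\text{-good})\le Cz^{4r}N^{-2}+e^{-cz^r}.\tag{3}$$

The concavity of $f$ and $|T-T_c|=O(N^{-1/2})$ give $f(\alpha)\le\alpha-c\alpha^3$ for $N^{-1/10}\le\alpha\le1$. Suppose that $i$ is $r$-good and that, from time $t_0$ on, $y_j\le\alpha$ within distance $r+1$ of $i$.

Represent $y_i(t_0+2r+2)$ by a rate-one walk running backwards in time. It jumps when its clock rings at a voter. When the clock rings at an Ising site $j$, it stops with value $F_j(y)\le f(\alpha)$. After $r+1$ jumps, or at time $t_0$, it stops with value $y\le\alpha$. The first kind of stop has probability at least $p/8$, so $y_i(t_0+2r+2)\le\alpha-c'\alpha^3$.

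By induction, if all sites within distance $n(r+1)$ of $i$ are $r$-good, then
$$y_i\big(2n(r+1)\big)^2\le C/n+N^{-1/5}.\tag{4}$$
For $r=\lceil3\log_z\ln N\rceil$, Eq. (3) shows that all sites are $r$-good with high probability. This proves the first claim, and shows that $\mathcal B_t$ is empty for $t>\sqrt{\ln N}$.

For large $t\le\sqrt{\ln N}$, take $r=\lceil3\log_zt\rceil$ and a fixed $n$ that makes the right side of (4) smaller than $\delta^2$. A union bound over $e^{O(t)}$ sites gives $\Pr(i\in\mathcal B_t)\le Ce^{-t^2}$. By Lemma 1(c), $\pi(\mathcal B_t)\le C(|\mathcal B_t|/N)^{1/2}$. Markov's inequality proves the second claim. ∎

Since every site can reach $I$, the all-plus configuration is accessible from every configuration. The stationary state is therefore unique and symmetric under spin reversal.

#### 3. Slow variable

Let $J(t',t)$ be the Jacobian of the flow from time $t'$ to time $t\le t_*$. By (2) and Lemma 2, entrywise and uniformly in the initial point,
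$$0\le J(t',t)\le e^\omega H_{t-t'+\omega},\qquad\omega=O\big((\ln\ln N)^2\big).\tag{5}$$
Thus $J\le\bar J:=e^\omega\sum_{n\le L}P^n$, up to an error smaller than every power of $N$, which we omit. Note that $e^\omega=N^{o(1)}$.

Because $F_i$ is affine in each variable, only distinct neighbours enter the second derivative:
$$\partial_k^2\Psi_t^l=\int_0^tdt'\sum_iJ_{li}(t',t)\sum_{j\ne j'\in\partial i}(\partial_j\partial_{j'}F_i)\,J_{jk}(0,t')J_{j'k}(0,t').$$
Replacing $J$ by $\bar J$ and using Lemma 1(b), we obtain, for $v=u$ or $\pi$,
$$\max_k\sup_x|\partial_k(v\cdot\Psi_t)|\lesssim N^{-1},\qquad\sum_{k,l}v_l\sup_x|\partial_k^2\Psi_t^l|\lesssim N^{-1}.\tag{6}$$

The generator of the spin system is $\mathcal Lg(s)=\sum_kw_k[g(s^k)-g(s)]$, where $s^k$ is $s$ with spin $k$ reversed and $w_k=\frac12(1-s_kF_k(s))$. Since $-2s_kw_k=F_k(s)-s_k$, Taylor's formula gives, for smooth $G$,
$$\mathcal L(G\circ\Psi_t)=\partial_t(G\circ\Psi_t)+O\Big(\sum_k\sup_{[s,s^k]}|\partial_k^2(G\circ\Psi_t)|\Big).\tag{7}$$
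The left side has zero stationary average.

We define the slow variable and its noise by
$$\Phi(s)=\pi\cdot\Psi_{t_*}(s),\qquad\mathcal D(s)=\sum_kw_k[\Phi(s^k)-\Phi(s)]^2.$$

**Lemma 3.** *Uniformly in $s$ and $i$,*
$$\Psi_{t_*}^i(s)=(1+o(1))\Phi+O(N^{-10}),\tag{8}$$
$$\mathcal L\Phi=(p+o(1))(\lambda-1)\Phi-(pb+o(1))\Phi^3+O(N^{-1+o(1)}).\tag{9}$$

*Proof.* For $t\ge t_*/2$, Lemma 2 gives $\ell\max_ie_i\to0$. Duhamel's formula, (2) and Lemma 1(a) then give
$$\|x(t+\ell)-(\pi\cdot x(t))\mathbf 1\|_\infty\le\epsilon_N\|x(t)\|_\infty,\qquad\epsilon_N\to0.$$
If $|\pi\cdot x(t)|\ge\sqrt{\epsilon_N}\|x(t)\|_\infty$, all coordinates of $x(t+\ell)$ agree up to a factor $1+O(\sqrt{\epsilon_N})$, and the same condition holds at time $t+\ell$. Otherwise $\|x(t+\ell)\|_\infty\le2\sqrt{\epsilon_N}\|x(t)\|_\infty$.

Apply this to the last $\lceil\ln N\rceil$ intervals of length $\ell$ before $t_*$. Either the first case holds in the last interval, or the second holds in all of them and $\|x(t_*)\|_\infty\le N^{-10}$. This proves (8).

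Next, $\partial_t(\pi\cdot x)=\sum_{i\in I}\pi_i[F_i-(Px)_i]$. Insert (8), and use $\pi(I)\to p$ and $\sup|\Phi|\to0$. Equations (6) and (7) then give (9). ∎

By (6), $\mathcal D\lesssim N^{-1}$. The identity
$$0=\langle\mathcal L\Phi^2\rangle=2\langle\Phi\mathcal L\Phi\rangle+\langle\mathcal D\rangle\tag{10}$$
and (9) give $\langle\Phi^4\rangle\lesssim N^{-1/2}\langle\Phi^2\rangle+N^{-1}$. Hence
$$\langle\Phi^4\rangle\lesssim N^{-1}.\tag{11}$$

#### 4. Self-averaging of the noise

**Lemma 4.** *There is $\sigma=\sigma(z,p)\in(0,\infty)$ such that $\langle|N\mathcal D-\sigma^2|\rangle\to0$ in probability.*

*Proof.* Put $x(t)=\Psi_t(s)$ and $\rho(t)=\pi J(0,t)$. By (6),
$$\mathcal D=4\sum_kw_k\rho_k(t_*)^2+O(N^{-2+o(1)}).$$

*Step 1: decay of the flow from a stationary configuration.* Let
$$q(t)=\langle\pi\cdot x(t)^2\rangle,\qquad G(x)=\sum_i\pi_i\sum_{j\ne j'\in\partial i}x_jx_{j'}.$$
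For this $G$, the error in (7) is $\lesssim N^{-1}$, by (6) and Lemma 1(b). Integrating from $t$ to $t_*$ and using (8) and (11) gives $\langle G(x(t))\rangle\lesssim N^{-1/2}$.

We have $\partial_tx_i^2\le F_i^2-x_i^2$ and $\sum_i\pi_i(Px)_i^2=z^{-1}\pi\cdot x^2+z^{-2}G$. For $i\notin\mathcal B_t$, Eq. (2) gives $F_i^2\le(Px)_i^2+C_1\delta^2(Px^2)_i$, with $C_1$ depending only on $z$. Since $z\ge3$ and $\delta$ is small,
$$\dot q\le-q/2+\pi(\mathcal B_t)+N^{-1/2+o(1)}.$$
Lemma 2 therefore gives
$$q(t)\le Ce^{-t/2}+N^{-1/2+o(1)}.\tag{12}$$

*Step 2: only bounded times contribute.* We have $\dot\rho=\pi(A-P)J(0,t)$. By (2), the entries of $\pi(A-P)$ are bounded in modulus by $C_0\psi_j$, where $\psi_j=\sum_i\pi_ie_iP_{ij}$. This vector satisfies $\psi\le C\pi$ and $\|\psi\|_1=|\lambda-1|+\pi\cdot x^2$.

Let $S$ denote any matrix $\sum_nc_nP^n$ with $c_n\ge0$ and $\sum_n c_n\le1$. If $0\le\xi\le C\pi$, then $\xi S\le C\pi$. Hölder's inequality and Lemma 1(c) give
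$$\sqrt N\|\xi S\|_2\le\sqrt N\|\xi S\|_1^{1/4}\|\xi S\|_3^{3/4}\le C\|\xi\|_1^{1/4}.\tag{13}$$

Expand $J(0,t)$ over paths of the rate-one walk, each jump carrying a factor $a_{ij}$. There are three contributions.

- On paths of at most $3C_0t$ steps starting outside $\mathcal B_t$, the factors are at most $1+2C_0\delta^2$ after time $\delta t$ and at most $C_0$ before. For small $\delta$ they contribute at most $e^{t/16}S$.
- Longer paths contribute at most $e^{-t}S$, since $\sum_{n>3C_0t}(C_0t)^n/n!\le1$.
- Rows in $\mathcal B_t$ are bounded by $e^{C_0t}S$.

Thus
$$\sqrt N\|\dot\rho\|_2\le C\big[e^{t/16}\|\psi\|_1^{1/4}+e^{-t}+e^{C_0t}\pi(\mathcal B_t)^{1/4}\big].$$
For $t>\sqrt{\ln N}$ we instead use (5), which gives the bound $Ce^\omega\|\psi\|_1^{1/4}$. Integrating with (12) and Lemma 2, we obtain, for fixed $R\ge0$,
$$\big\langle N\|\rho(t_*)-\rho(R)\|_2^2\big\rangle^{1/2}\le Ce^{-R/16}+o(1).\tag{14}$$

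*Step 3: law of large numbers.* Fix $R$, so that $J(0,R)\le e^{C_0R}H_{C_0R}$. Replace $\pi$ by $uP^n$ in $\rho(R)$. By Hölder's inequality as in (13) and Lemma 1(c), the change in $\sqrt N\rho(R)$ tends to zero in $\|\cdot\|_2$ as $n\to\infty$, uniformly in $s$ and in probability over the graph.

It remains to consider $4N^{-1}\sum_kw_kZ_k^2$, where $Z_k=N[uP^nJ(0,R)]_k$. These variables are bounded by $e^{C_0R}N(uP^nH_{C_0R})_k$, which has bounded third moment, so their squares are uniformly integrable. Long paths have Poisson-tail weight, both in $J$ and in the dependence of the flow on its initial point. Hence $w_kZ_k^2$ is approximated in mean by a function of the links, types and spins in a large fixed ball around $k$, with directions ignored.

In the monotone coupling, a stationary configuration lies between those obtained after time $\tau$ from all plus and from all minus. Dynkin's formula and (7) show that these two differ on an expected fraction $u\cdot y(\tau)+o(1)$ of sites. By (3) and (4), this fraction vanishes as $N\to\infty$ and then $\tau\to\infty$. The configuration at time $\tau$ is in turn approximated by a local function of the graph and of independent update variables.

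The graph with these independent marks converges locally in probability, so empirical averages of bounded local functions converge to constants. By (14), $N\mathcal D$ is therefore approximated arbitrarily well by constants, and it converges in the stated sense to some $\sigma^2<\infty$. Since $T_N\to T_c$, the limit depends only on $z$ and $p$.

*Step 4: positivity.* The ratio $\rho_k(t_*)/\pi_k$ is the mean of the product of the factors $a_{ij}$ along a stationary walk conditioned to end at $k$. By (2), $|\ln a_{ij}|\le Ce_i$. Jensen's inequality and (12) give
$$\Big\langle\sum_k\pi_k\Big[\ln\frac{\pi_k}{\rho_k(t_*)}\Big]_+\Big\rangle\le C\int_0^{t_*}\big(|\lambda-1|+q(t)\big)dt\le C.$$
For small $c$, the set $I'=\{k\in I:\rho_k(t_*)\ge c\pi_k\}$ thus satisfies $\langle\pi(I')\rangle\ge p/2$. On $I$ the rates $w_k$ are bounded below, and $N\sum_{k\in I'}\pi_k^2\ge\pi(I')^2$. Hence $\sigma>0$. ∎

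#### 5. Limit law

*Proof of Theorem 1.* Let $X=N^{1/4}\Phi$. Equations (9)–(11) and Lemma 4 give
$$(2pb+o(1))\langle X^4\rangle=(2p\theta+o(1))\langle X^2\rangle+\sigma^2+o(1).\tag{15}$$
Thus $\langle X^4\rangle$ is bounded.

Let $\varphi$ be smooth with compact support. The jumps of $X$ are $\lesssim N^{-3/4}$, so the third-order remainder in $\mathcal L\varphi(X)$ is $\lesssim N^{-5/4}$. Multiplying $\langle\mathcal L\varphi(X)\rangle=0$ by $\sqrt N$ gives
$$\Big\langle p(\theta X-bX^3)\varphi'(X)+\tfrac12\sigma^2\varphi''(X)\Big\rangle\to0.$$
Every subsequential limit law is therefore an even solution of the corresponding stationary Fokker–Planck equation. Evenness makes its constant current vanish, so the law is (1). The second moment converges by uniform integrability. The fourth then converges by (15), because (1) satisfies the same identity by integration by parts.

Finally, put $m_t=u\cdot\Psi_t(s)$. Then $m_0=m$, and by (8), $m_{t_*}=(1+o(1))\Phi+O(N^{-10})$. Equations (6) and (7) give
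$$\partial_t\langle\varphi(N^{1/4}m_t)\rangle\lesssim N^{-1/2},\quad\partial_t\langle m_t^2\rangle\lesssim N^{-1},\quad\partial_t\langle m_t^4\rangle\lesssim N^{-1}\langle m_t^2\rangle+N^{-3}.$$
The second bound shows that $\langle m_t^2\rangle\lesssim N^{-1/2}$ for all $t\le t_*$. Integrating all three bounds over $[0,t_*]$ transfers the convergence from $X$ to $N^{1/4}m$. The value of $U$ follows from (1) with $\theta=0$. ∎

### B. Metropolis dynamics

We start from the all-plus configuration, as in the simulations of Ref. [2], and define
$$m_+(T,p)=\lim_{t\to\infty}\lim_{N\to\infty}\mathbb E\,m(t).$$
At fixed $t$, the inner limit is the mean root spin on the directed $z$-ary tree with independent types. We use a stationary version of the path recursion of Refs. [6,7].

Let $\nu$ be the law of a stationary spin trajectory with mean $m$ and normalized autocorrelation
$$\mathcal C(\tau)=\frac{\operatorname{Cov}(s(0),s(\tau))}{1-m^2}.$$
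Let $\mathcal T\nu$ be the stationary law of an agent of random type driven by $z$ independent trajectories of law $\nu$. It is unique because the up and down rates always sum to at least one. A driven voter has mean $m$, and we denote the mean of a driven Ising agent by $m_I(\nu)$.

Starting from the constant trajectory $+1$, put $\nu_{n+1}=\mathcal T\nu_n$. The means satisfy
$$m_{n+1}=p\,m_I(\nu_n)+(1-p)m_n.\tag{16}$$
The law $\nu_n$ describes the root when the sites at depth $n$ are frozen to $+1$. By attractiveness, the limits of large depth and long time are both decreasing, so they commute. Hence $m_n\downarrow m_+\ge0$, and the limit law $\nu_+$ satisfies $\mathcal T\nu_+=\nu_+$ and $m_I(\nu_+)=m_+$.

Although $p$ cancels from the last equation, $m_I$ depends on the time correlations of the neighbours. Voters change those correlations.

#### 1. Voter agents at low temperature

Let $m_{\rm MFA}(T)$ be the largest solution of the MFA equation of Ref. [1], in which a spin is treated as independent of its neighbours. It does not depend on $p$.

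**Theorem 2.** *For $z\ge6$ and $0<p\le1$, as $T\to0$,*
$$m_+(T,p)-m_{\rm MFA}(T)=\Big[\frac{2z}{1+\sqrt{1-(1-p)/z}}+o(1)\Big]e^{-(6z-8)/T}.$$
*In particular, if $p<p'$, then $m_+(T,p)>m_+(T,p')>m_{\rm MFA}(T)$ at all sufficiently low temperatures.*

*Proof.* Put $a=e^{-4/T}$, $\varepsilon_0=a^{z/2}$, $\eta=(1-s)/2$ and $\varepsilon=\mathbb E\eta$. With $k$ negative neighbours, the down and up rates are $D=a^{(z/2-k)_+}$ and $V=a^{(k-z/2)_+}$. Given the neighbours' trajectories, the probability $v(t)$ that an Ising agent is negative obeys
$$\dot v=D-v-Wv,\qquad W=D+V-1=\min(D,V).\tag{17}$$

Write $d(\varepsilon)=\mathbb ED$, with $k$ binomial. On $[0,2\varepsilon_0]$ we have $d=\varepsilon_0[1+O(\varepsilon_0/a)]$ and $d'=O(\varepsilon_0/a)$. Since $\mathbb Ev\le d$, induction in (16) gives $\varepsilon\le2\varepsilon_0$ for $\nu_+$. For $z\ge6$, the binomial sums then give
$$\mathbb ED^3=O(\varepsilon_0^3),\qquad\Pr(k>z/2)=O(\varepsilon_0^4).$$

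Let $v_0(t)=\int_0^\infty e^{-\tau}D(t-\tau)d\tau$. Equation (17) gives
$$0\le v_0(t)-v(t)\le\int_0^\infty e^{-\tau}(Dv_0)(t-\tau)d\tau.$$
Also, $W=D$ unless $k>z/2$. Averaging (17) and using Hölder's inequality, we obtain
$$\varepsilon=d(\varepsilon)-\int_0^\infty e^{-\tau}\,\mathbb E[D(0)D(-\tau)]\,d\tau+O(\varepsilon_0^3).\tag{18}$$

Replace $D$ by $\varepsilon_0a^{-k}$, which differs from it only when $k\ge4$. By the Cauchy–Schwarz inequality, this changes the expectation in (18) by $O(\varepsilon_0^2(\varepsilon_0/a^2)^2)$. The new expectation factorizes over the neighbours:
$$\varepsilon_0^2\big(\mathbb E\,a^{-\eta(0)-\eta(-\tau)}\big)^z=\varepsilon_0^2\big[1+z\varepsilon a^{-2}(\mathcal C(\tau)+o(1))\big],$$
uniformly in $\tau$. Thus $\varepsilon\sim\varepsilon_0$ and
$$\varepsilon=d(\varepsilon)-\varepsilon_0^2-z\varepsilon_0^3a^{-2}\Big[\int_0^\infty e^{-\tau}\mathcal C(\tau)d\tau+o(1)\Big].\tag{19}$$

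The MFA equation is $(1-\varepsilon)\mathbb ED=\varepsilon\,\mathbb EV$. By contraction it has a unique solution in $[0,2\varepsilon_0]$, and this solution satisfies $\varepsilon=d(\varepsilon)-\varepsilon_0^2+O(\varepsilon_0^3/a)$. Subtracting this from (19) and using $d'=o(1)$ gives
$$m_+-m_{\rm MFA}=2z\,a^{3z/2-2}\Big[\int_0^\infty e^{-\tau}\mathcal C(\tau)d\tau+o(1)\Big].\tag{20}$$

It remains to find $\mathcal C$. Both types have mean $m_+$, so $\mathcal C=p\,\mathcal C_I+(1-p)\mathcal C_V$. For an Ising agent,
$$\partial_\tau\mathbb E[\eta(0)\eta(\tau)]=-\mathbb E[\eta(0)\eta(\tau)]+O\big(\mathbb E[v(0)D(\tau)]\big).$$
The last term is $O(\varepsilon_0^2)$, so $\mathcal C_I=e^{-\tau}+o(1)$ uniformly.

For a voter, condition on its last updates before times $0$ and $\tau$. If they are different updates, they copy the same neighbour with probability $1/z$. Exactly,
$$\mathcal C_V(\tau)=e^{-\tau}+\frac1z\int_0^\tau dt\,e^{-(\tau-t)}\int_0^\infty dt'\,e^{-t'}\mathcal C(t+t').$$
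The resulting linear equation for $\mathcal C$ is a contraction in the supremum norm, with constant $(1-p)/z$. Substitution shows that its limiting solution is $e^{-\kappa\tau}$, with $\kappa^2=1-(1-p)/z$. The integral in (20) therefore tends to $1/(1+\kappa)$. ∎

For $z=8$ the correction is asymptotic to $16e^{-40/T}/(1+\sqrt{(7+p)/8})$, and the coefficient varies only weakly with $p$. This is consistent with the slight difference mentioned in the caption of Fig. 9 of Ref. [1], although Table I there lists the models as equivalent.

#### 2. Discontinuous transition

Let $T_M=\sup\{T:m_+(T,p)>0\}$, so that $m_+=0$ for $T>T_M$.

**Theorem 3.** *Fix $0<p\le1$ and put $m_*=[(2+p)/(4z)]^{1/3}$. As $z\to\infty$,*
$$T_M=z\big[1-(1+o(1))m_*^2\big],\qquad m_+(T_M,p)=(1+o(1))m_*.$$
*In particular, the transition is discontinuous for all sufficiently large $z$.*

*Proof.* We put $K=z/T$ and need only consider $K\le2$. Constants in this proof do not depend on $z$.

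*Step 1: response of one Ising agent.* Let the neighbours have law $\nu$ with mean $m\ge0$. Put $x(t)=h(t)/T$ and $r(x)=\frac12(1-e^{-2|x|})$. The conditional mean $g(t)$ of the driven spin obeys
$$\dot g=-2g+2r(x)(\operatorname{sgn}x+g),$$
so $m_I=\mathbb E[r(x)(\operatorname{sgn}x+g)]$. With $\bar x(t)=\int_0^\infty2e^{-2\tau}x(t-\tau)d\tau$, this becomes
$$m_I=Km-\mathbb E\big[|x|(x-\bar x)\big]+\mathbb EQ[x],\tag{21}$$
where, at time zero,
$$Q[x]=\big(r\operatorname{sgn}x-x+x|x|\big)+(r-|x|)g+|x|(g-\bar x).$$

A stationary binary process satisfies $\mathbb E[s(-\tau)\mid s(0)]=m+\mathcal C(\tau)(s(0)-m)$. The middle expectation in (21) therefore equals
$$\gamma\operatorname{Cov}(|x|,x)=\frac{\gamma K^2(1-m^2)}z\,\mathbb E\operatorname{sgn}h',\qquad\gamma=\int_0^\infty2e^{-2\tau}[1-\mathcal C(\tau)]d\tau,$$
where $h'$ is a sum of $z-1$ independent spins of mean $m$. Note that $0\le\gamma\le2$.

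To bound $Q$, observe that its first bracket has derivative $O(x^2)$, while $r-|x|$ and $r\operatorname{sgn}x-x$ have derivatives $O(|x|)$. The equation for $g$ has damping at least one. For two fields $x$ and $x'$, it gives
$$|g(t)|\le2\int_0^\infty e^{-\tau}|x(t-\tau)|d\tau,\qquad|g-g'|(t)\le4\int_0^\infty e^{-\tau}|x-x'|(t-\tau)d\tau.$$
Moreover, $g-\bar x$ is the time average, with kernel $2e^{-2\tau}$, of $r\operatorname{sgn}x-x+rg$. Consequently, with $\chi=|x|+|x'|$ and a fixed finite measure $\Lambda$,
$$|Q[x]-Q[x']|\le\int\chi(t_1)\chi(t_2)\,|x-x'|(t_3)\,d\Lambda(t_1,t_2,t_3).\tag{22}$$

Take $x'\equiv Km$, for which $Q[x']=\tanh Km-Km$. Since the $L^3$ norm of $x-Km$ is $O(z^{-1/2})$, we get
$$m_I=\tanh Km-\frac{\gamma K^2(1-m^2)}z\,\mathbb E\operatorname{sgn}h'+O\big((m^2+z^{-1})z^{-1/2}\big).\tag{23}$$

For $\nu=\nu_+$, the factor $z^{-1/2}$ in the error can also be replaced by $m$. To see this, couple each neighbour's upper and lower stationary trajectories so that $s_j^+\ge s_j^-$, independently for different $j$. Since $Q$ is odd, $2\mathbb EQ=\mathbb E(Q[x^+]-Q[x^-])$. We have
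$$x^+-x^-=\frac Kz\sum_j(s_j^+-s_j^-),\qquad\mathbb E(s_j^+-s_j^-)=2m.$$
Conditionally on any one pair of trajectories, $\mathbb E\chi^2\le C(m^2+z^{-1})$. Equation (22) gives $|\mathbb EQ|\le Cm(m^2+z^{-1})$. The claim follows because $\tanh Km-Km=O(m^3)$.

*Step 2: time correlations.* Suppose that $\nu=\mathcal T\nu'$ and that the mean $m'$ of $\nu'$ tends to zero as $z\to\infty$. Then $\mathbb E|h|/z\le|m'|+z^{-1/2}\to0$. The flip rate tends in mean to $1$ for an Ising agent and to $1/2$ for a voter. The equation for $\mathbb E[s(0)s(\tau)]$ gives, uniformly in $\tau$,
$$\mathcal C(\tau)=pe^{-2\tau}+(1-p)e^{-\tau}+o(1),\qquad\gamma=\frac{2+p}6+o(1).$$

Write $K=1+km_*^2$ and $m=\mu m_*$. For $0\le k\le2$ and $\mu$ in a compact subset of $(0,\infty)$, we have $\mathbb E\operatorname{sgn}h'\to1$. Equation (23) becomes
$$m_I-m=m_*^3\Big[(k-1)\mu-\tfrac13(\mu-1)^2(\mu+2)+o(1)\Big].\tag{24}$$

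*Step 3: no other positive solutions.* Suppose that $K\le1+2m_*^2$ and $m=m_+>0$, so that $m_I=m$.

If $m\ge Ym_*$ with $Y$ a large constant, Eq. (23) gives
$$m_I-m\le2m_*^2m-cm^3+o(m^3)<0,$$
which is impossible.

Next let $m\le\mu_0m_*$ with $\mu_0$ a small constant, and use the improved error in (23). If $K\le1/2$, then $m_I\le m/2+o(m)<m$. If $K>1/2$, the binomial local limit theorem and monotonicity in $m$ give $\mathbb E\operatorname{sgn}h'\ge c\min(1,m\sqrt z)$. Hence
$$m_I-m\le2m_*^2m-(c-o(1))\min(mz^{-1/2},z^{-1}).$$
This is negative, because $m_*^2=o(z^{-1/2})$ and $m_*^2m\le C\mu_0/z$.

Thus $\mu\in[\mu_0,Y]$. In this range (23) excludes $K\le1$. Equation (24) then shows that $k\ge1-o(1)$, and that $k\le1+\delta$ forces $|\mu-1|\le C\sqrt\delta+o(1)$.

*Step 4: existence of the ordered state.* Take $k=1+\delta$ with $0<\delta<1$. Choose $\delta'>0$ so that, for large $z$, the bracket in (24) is positive on $1\le\mu\le1+\delta'$. By (16) and (23),
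$$m_{n+1}\ge\tanh m_n-Cm_n^2z^{-1/2}-C/z.$$
For large $z$ the right side is increasing in $m_n\in[0,1]$.

Suppose the sequence falls below $(1+\delta')m_*$, and let $n$ be the first index at which it does. The last inequality shows that $m_n\ge(1+\delta')m_*-O(1/z)>m_*$ and that $m_{n-1}=o(1)$. Equation (24) therefore applies to $\nu_n$ and gives $m_{n+1}>m_n$. This contradicts monotonicity, so $m_+\ge m_*$.

Steps 3 and 4 locate $T_M$. Each $m_n$ is continuous in $T$, so $m_+=\inf_nm_n$ is upper semicontinuous. Step 3 bounds its positive values near $T_M$ away from zero, and hence $m_+(T_M,p)>0$. Applying Step 3 at $T_M$, where $k=1+o(1)$, gives $\mu=1+o(1)$. ∎

## IV. Summary and Conclusions

For the heat-bath dynamics, the Curie–Weiss critical law holds on quenched directed graphs of fixed degree, without detailed balance. Voters can affect the scale of the fluctuations, but they change neither $T_c$ nor the critical Binder cumulant. Theorem 1 covers the parameters $z=8$ and $p=0.75$ or $1$ simulated in Ref. [1].

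For the Metropolis dynamics, the total transition rate of a spin depends on its field, which makes its mean sensitive to how long its neighbours keep their states. Voters keep theirs longer than Ising agents. At low temperature they raise the magnetization. For large $z$ they raise the transition temperature and reduce the jump.

| Question | Ref. [1] | Present result |
|---|---|---|
| Heat-bath critical behaviour | $U=0.28(1)$ in simulations with $z=8$ | Limit law (1) and $U\to0.2705\ldots$ for all $z\ge3$, $p>0$ |
| Metropolis, effect of voters | Equivalent to pure Ising | Not equivalent for any $z\ge6$; explicit leading correction |
| Metropolis, order of transition | Most likely discontinuous | Discontinuous for large $z$; asymptotic location and jump |

Some questions remain open. The constant $\sigma$ is obtained as a limit and not in closed form. Theorems 2 and 3 take $N\to\infty$ before $t\to\infty$, so $T_M$ is the highest temperature at which an initially ordered infinite system stays ordered. The threshold on $z$ in Theorem 3 is not explicit, and the evidence for a discontinuity at $z=8$ remains numerical. Antivoters destroy the monotonicity used throughout and are not covered.
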